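\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbf X}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\sqs}{\sqsubset}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Group representation for uniserial chains]{Group representation for uniserial commutative residuated chains and ordered monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a totally ordered commutative monoid uniserial if, of any two elements, one divides the other. We show that these monoids correspond one-to-one to direct systems of valued abelian $o$-groups with a window in each group. We describe the layers of the residuated ones and determine exactly which systems yield involutive FL$_e$-chains. The classes of MV-chains, BL-chains, idempotent chains, and odd or even involutive chains are thereby covered by a single theorem. So are all naturally totally ordered commutative monoids, and a continuum of involutive chains of cut-and-project type.
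\end{abstract}

\maketitle

\section{Introduction}

S. Jenei \cite{J} has represented the odd and the even involutive commutative residuated chains by direct systems of abelian $o$-groups. We extend this representation by giving up the restriction on the falsum constant, the involution, and even the residuation. Only one property of those chains is kept: of any two elements, one divides the other. Borrowing a word from ring theory, we call such a monoid \emph{uniserial}.

The classical descriptions of totally ordered commutative monoids by groups belong to two traditions. The first assumes that the order is the divisibility order. It runs from H\"older and Clifford \cite{Cl54,Cl58}, through Mostert and Shields \cite{MS}, to the representation of MV-algebras by Chang and Mundici \cite{Chang,Mun} and of BL-chains by Aglian\`o and Montagna \cite{AM}. Here the groups are truncated, and they are glued together trivially, by ordinal sums. The second tradition deals with monoids in which every element lies in a subgroup. It includes the work of Dunn \cite{Dunn} and Raftery \cite{Raf} on idempotent chains, of Sait\^o \cite{Saito} on ordered inverse semigroups, and \cite{J}. Here the groups are whole, and they are glued by homomorphisms. The commutative chains of both traditions are uniserial. So are the uninorms with continuous underlying t-norm and t-conorm, described in \cite{MZ}.

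The condition also has a logical meaning. A residuated chain is uniserial if and only if it satisfies
\[
t\le \bigl(y\to x(x\to y)\bigr)\vee\bigl(x\to y(y\to x)\bigr).
\]
For integral chains this is the divisibility axiom of H\'ajek's Basic Logic. Uniserial residuated chains are therefore the chains of a Basic Logic without weakening. Unlike the usual non-integral form of divisibility \cite{GT}, this one admits Sugihara chains and all odd or even involutive chains.

Our main result, Theorem~\ref{main}, assigns to every uniserial totally ordered commutative monoid a canonical direct system of abelian $o$-groups, and says precisely which systems arise. Each group carries a valuation, which records divisibility and may be unrelated to the order, and a window, which is convex with respect to the valuation. The monoid is the union of the windows. A product is computed in a group and then passed along the system until it fits into a window. There is no finiteness, completeness or Archimedean assumption.

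For involutive chains we obtain an explicit classification with the falsum constant in an arbitrary position. MV-chains and odd or even chains, which realize the two extreme positions contrasted in \cite{J}, turn out to belong to one family. That family also contains chains of a kind that we have not met in the literature, whose constants spell out Sturmian words (Example~\ref{sturm}).

The theorem is of interest for naturally ordered monoids, too. Clifford \cite{Cl54} decomposed these into ordinally irreducible summands and, together with H\"older's work, settled the Archimedean case. For further special cases see \cite{Yamada,Sat}. We know of no earlier description of all the summands. Example~\ref{known} supplies one.

Several ingredients have precedents. The idea of cutting a chain into layers and reassembling it as a P\l{}onka sum \cite{Plonka} with a directed lexicographic order is taken from \cite{J}; compare also \cite{Saito}. Jenei has recently developed this idea for local-unit-aligned ordered monoids and semigroups \cite{J26a,J26b}, where the constituents are again monoids or semigroups rather than groups. We cut by the whole stabilizer of an element instead of its local unit, and we allow products to leave their layer. The group of a layer is obtained by a refinement argument of a standard type, see \cite[Chapter 2]{Weh}. The key observation is that this group is totally ordered in a canonical way, even when most of its elements do not occur in the monoid.

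Of the two problems raised in \cite{J}, the standard completeness of Involutive Uninorm Logic has meanwhile received a proof with a Lean formalization by Wang \cite{Wang}. The other one, the structure of arbitrary IMTL-chains, is not solved here. Some hypothesis is unavoidable in a theorem like ours, since there are finite totally ordered commutative monoids which are not quotients of cancellative ones \cite{EKMMW}.

\section{Preliminaries}

A \emph{tomonoid} $\X=(X,\cdot,t,\le)$ is a commutative monoid with a total order such that $x\le y$ implies $xz\le yz$. Write $x\mid y$ if $y\in xX$, and $x\sim y$ if $x\mid y$ and $y\mid x$. A commutative monoid is \emph{uniserial} if $x\mid y$ or $y\mid x$ holds for all $x,y$.

A tomonoid is a \emph{residuated chain} if $x\to y=\max\{z: xz\le y\}$ always exists. Then $\tau(x)=x\to x$ is the greatest $z$ with $xz=x$. It is an idempotent, $\tau(x)\ge t$, and $\tau(u)=u$ for every idempotent $u\ge t$.

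Given $f\in X$, put $x'=x\to f$. The pair $(\X,f)$ is an \emph{involutive FL$_e$-chain} if $\X$ is residuated and $x''=x$ for all $x$. In that case ${}'$ reverses the order, and
\begin{equation}\label{inv}
t'=f,\qquad x\to y=(xy')',\qquad \tau(x')=\tau(x),\qquad xx'=\tau(x)',
\end{equation}
see \cite[Lemma 3.1]{J}. Conversely, if in a tomonoid $x'=\max\{z:xz\le f\}$ exists and $x''=x$ for all $x$, then $(xy')'$ is the residual of $x$ and $y$, so $(\X,f)$ is an involutive FL$_e$-chain. It is \emph{odd} if $f=t$, and \emph{even} if $f$ is the lower cover of $t$.

\begin{lemma}\label{classes}
A tomonoid is uniserial in each of the following cases.
\begin{enumerate}[(i)]
\item Every element lies in a subgroup.
\item $y\mid x$ holds whenever $x\le y\le t$ or $t\le y\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every element is $\sim$-equivalent to an idempotent. If $a,b$ are idempotents, we may assume $a\le b$ and, by symmetry, $ab\ge t$. Then $b\le ab\cdot b=ab\le b$, so $a\mid b$.

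(ii) Only the case $x\le t\le y$ needs attention. Here $x\le xy\le y$. If $xy\le t$ then $xy\mid x$, so $y\mid x$. If $xy\ge t$ then $xy\mid y$, so $x\mid y$.
\end{proof}

Odd and even involutive chains fall under (i) by \cite[Theorem 8.1]{J}. BL-chains, and uninorms with continuous underlying t-norm and t-conorm, fall under (ii).

Abelian $o$-groups are written additively. An $o$-group is \emph{discrete} if it has a least positive element, and \emph{dense} if it is nontrivial and not discrete. A \emph{valued $o$-group} $(G,U)$ is an abelian $o$-group $G$ with a submonoid $U$ such that $G=U\cup -U$. Put
\[
g\sq h\iff h-g\in U .
\]
This is a translation invariant total preorder, and no connection between $\sq$ and $\le$ is assumed. Its strict part is denoted by $\sqs$. The elements of the group $K=U\cap-U$ are the \emph{units}, and the cosets of $K$ are the \emph{$\sq$-classes}.

Section~\ref{sec:stab} cuts a uniserial tomonoid into layers, and Section~\ref{sec:group} provides a valued $o$-group for each layer. The correspondence with direct systems is established in Section~\ref{sec:bunch}. Residuated and involutive chains are treated in Sections~\ref{sec:res} and~\ref{sec:inv}, and the results are put together in Section~\ref{sec:main}.

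\section{The stabilizer function}\label{sec:stab}

Let $\X$ be a uniserial tomonoid. Put $S(x)=\{s: sx=x\}$ and $\kappa_\X=\{S(x):x\in X\}$. For $S\in\kappa_\X$ let
\[
X_S=\{x:S(x)=S\},\qquad D_S=\{x:S(x)\subseteq S\},
\]
and write $x\approx_S y$ if $xs=yr$ for some $s,r\in S$. We call $X_S$ a \emph{layer}, and omit the subscript of $\approx$ when $S$ is fixed.

\begin{lemma}\label{stab}
For $S\in\kappa_\X$ the following statements hold.
\begin{enumerate}[(i)]
\item $S$ is a convex submonoid. If $x\mid y$ then $S(x)\subseteq S(y)$. Thus $\kappa_\X$ is a chain with least element $\{t\}$, and $S(x)\subsetneq S(y)$ implies $x\mid y$.
\item $D_S$ is the set of divisors of the elements of $X_S$, and $SD_S\subseteq D_S$.
\item $\approx$ is a monoid congruence and $D_S$ is a union of its classes. If $x\in D_S$ and $xq\approx x$ then $q\in S$. The class of $t$ is $S$, and distinct elements of $X_S$ are inequivalent.
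\item If $xy\approx xz$ and $xy\in D_S$ then $y\approx z$.
\item Every class other than $S$ lies on one side of $t$. The classes on either side are closed under multiplication.
\item All those $s\in S$ for which there is $x\notin X_S$ with $xs\in X_S$ lie on the same side of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from monotonicity and uniseriality.

(ii) The first assertion follows from (i). If $xr\in X_S$ and $s\in S$, then $sx$ divides $sxr=xr$.

(iii) It is clear that $\approx$ is a congruence. If $x\in D_S$ and $xs=yr$ with $s,r\in S$, then $y$ divides an element of $D_S$, so $y\in D_S$. If $xq\approx x$, multiply by an element which takes $x$ to some $w\in X_S$. Since $S$ fixes $w$, we get $wq=w$, that is, $q\in S$. The case $x=t$ gives the class of $t$. The last assertion holds because $S$ fixes $X_S$ pointwise.

(iv) We may assume $z=yq$. Then $q\in S$ by (iii).

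(v) Let $t<x\notin S$ and $s\in S$. Then $xs\notin S$ by (iii). If $xs<t$ then $s\le xs<t$, against the convexity of $S$. So the class of $x$ lies above $t$. If also $y>t$ then $t<x\le xy$, whence $xy\notin S$. The other side is symmetric.

(vi) Let $x_1,x_2\notin X_S$, $s_1,s_2\in S$ and $x_1s_1,x_2s_2\in X_S$, where $x_1\mid x_2$. Then $x_2s_1$ lies in $D_S$ by (ii) and is a multiple of $x_1s_1$, so it lies in $X_S$. By (iii), $x_2s_1=x_2s_2$. If $s_1$ and $s_2$ were on opposite sides of $t$, this element would equal $x_2$, which is not in $X_S$.
\end{proof}

\section{Partial monoids vs.\ valued $o$-groups}\label{sec:group}

\begin{lemma}\label{env}
Let $M$ be a uniserial commutative monoid with identity $t$. Let $P\subseteq M$ be nonempty and closed under divisors, and assume that $ab=ac\in P$ implies $b=c$. Let $U$ be the additive commutative monoid generated by $P$ subject to $t=0$ and to $a+b=c$ whenever $ab=c\in P$. Let $\pi:U\to M$ be the natural homomorphism.
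\begin{enumerate}[(i)]
\item $\pi$ maps $\pi^{-1}(P)$ bijectively onto $P$. We identify these two sets.
\item $U$ is uniserial and cancellative.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the product of a word lies in $P$, so do all its subproducts. Hence the word reduces to a single letter, namely its product.

(ii) We compare two words by induction on their total length. If neither is empty, write them as $a+w$ and $b+\bar w$, where, say, $b=as$. Then $b=a+s$ in $U$, and it suffices to compare $w$ with $s+\bar w$. So $U$ is uniserial.

If $a_1a_2=b_1b_2\in P$ and $b_1=a_1s$, then $a_2=sb_2$. Thus two factorizations of an element of $P$ into two factors have a common refinement. By induction the same holds for any positive numbers of factors.

Call nonempty words $(a_p)$ and $(b_q)$ \emph{matched} if there are $c_{pq}\in P$ with $a_p=\prod_q c_{pq}$ and $b_q=\prod_p c_{pq}$. This relation is reflexive, symmetric, and compatible with concatenation and with permutations of letters. It is also transitive. Indeed, let $(c_{pq})$ match $(a_p)$ with $(b_q)$, and let $(d_{qr})$ match $(b_q)$ with $(e_r)$. For each $q$ refine the two factorizations of $b_q$ by elements $n_{pqr}$. Then $\prod_q n_{pqr}$ divides $a_p$, so it lies in $P$, and these products match $(a_p)$ with $(e_r)$. The word $(a,b)$ is matched with $(ab)$ when $ab\in P$, and matched words are equal in $U$. Hence two nonempty words are equal in $U$ exactly when they are matched.

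Now let $a+w=a+\bar w$, where $a\in P$ and $w,\bar w$ are nonempty words. Take a matching $(c_{pq})_{p,q\ge0}$ in which row $0$ and column $0$ belong to $a$. Cancelling $c_{00}$ in $P$ gives $\prod_{p\ge1}c_{p0}=\prod_{q\ge1}c_{0q}$. Therefore
\[
w=\sum_{p\ge1}c_{p0}+\sum_{p,q\ge1}c_{pq}=\sum_{q\ge1}c_{0q}+\sum_{p,q\ge1}c_{pq}=\bar w.\qedhere
\]
\end{proof}

\begin{lemma}\label{order}
Let $U$ be a cancellative uniserial commutative monoid with group of differences $G$. Let $U\setminus\{0\}$ be the disjoint union of two sets $U^+$ and $U^-$, both closed under addition. Then there is a unique order which makes $(G,U)$ a valued $o$-group with $U^+$ positive and $U^-$ negative.
\end{lemma}

\begin{proof}
Uniseriality means $G=U\cup-U$, so the set of positive elements must be $Q=U^+\cup-U^-$. Since $0\notin U^+\cup U^-$, exactly one of $g,-g$ lies in $Q$ for $g\ne0$. To see that $Q$ is closed under addition, let $g\in U^+$ and $h\in U^-$. If $g-h\in U$, then $g=h+(g-h)$ forces $g-h\in U^+$. If $h-g\in U$, then $h=g+(h-g)$ forces $h-g\in U^-$. In both cases $g-h\in Q$.
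\end{proof}

\section{Uniserial tomonoids vs.\ bunches of valued layer groups}\label{sec:bunch}

\begin{definition}\label{bunch}
Let $\kappa$ be a chain with least element $0$; its elements are called layers. Let $(G_i,U_i)$, $i\in\kappa$, be pairwise disjoint valued $o$-groups with unit groups $K_i$. Let them form a direct system under order preserving homomorphisms $G_i\to G_j$ $(i\le j)$ which map $U_i$ into $U_j$. The image of $g$ in $G_j$ is denoted by $\rho_j(g)$. Let nonempty sets $W_i\subseteq U_i$, the \emph{windows}, be given, and put
\[
P_j=\{g\in U_j: g\sq w\text{ for some }w\in W_j\},\qquad D_j=\bigcup_{i\le j}W_i,
\]
\[
S_j=\{x\in D_j:\rho_j(x)=0\}.
\]
We use three terms.
\begin{itemize}
\item An element $g\in U_i$ \emph{lands in $j$} if $j$ is the least layer $\ge i$ with $\rho_j(g)\in P_j$.
\item A \emph{tie at $j$} is an element $x\in W_i$, $i<j$, with $\rho_j(x)\in W_j$.
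\item A \emph{drop} of this tie is an element $h\in U_k$, $i\le k<j$, such that $\rho_j(h)=0$ and $\rho_k(x)+h$ lands in $j$.
\end{itemize}
Finally, let a sign $\eps_j\in\{+,-\}$ be given for each layer $j$ at which there is a tie. These data form a \emph{bunch of valued layer groups}, or briefly a \emph{bunch}, if the following hold.
\begin{enumerate}[(B1)]
\item $0\in W_0$, and $P_i$ generates the monoid $U_i$. If $w\in W_i$, $g\in P_i$ and $w\sq g$, then $g\in W_i$.
\item $P_j=\rho_j(D_j)$, and $\rho_j(x)\sq y$ whenever $x\in W_i$, $y\in W_j$, $i<j$.
\item If $w\in W_i$ and $w\sq g$, then $g$ lands in some layer $j$, and $\rho_j(g)\in W_j$.
\item Every drop of a tie at $j$ has sign $\eps_j$ in its group. If $0\notin W_j$, then every tie at $j$ has a drop.
\item The sets $S_j$ are pairwise distinct.
\end{enumerate}
An isomorphism of bunches is an isomorphism of the direct systems of valued $o$-groups which preserves windows and signs.
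\end{definition}

A drop is never $0$, because $\rho_k(x)\in P_k$ by (B2). Note also that $W_0=P_0$, and that $K_j\subseteq P_j$ for every $j$.

\begin{definition}\label{construction}
For a bunch $\G$, let $\X_\G$ have universe $\bigcup_{i\in\kappa}W_i$, and let $t$ be the zero of $W_0$. For $x\in W_i$ and $y\in W_j$ with $i\le j$, put
\[
xy=yx=\rho_k\bigl(\rho_j(x)+y\bigr),\quad\text{where $\rho_j(x)+y$ lands in $k$}.
\]
If $x\neq y$, put $x<y$ when $\rho_j(x)<y$, or when $\rho_j(x)=y$ and $\eps_j=+$. Put $y<x$ otherwise.
\end{definition}

\begin{lemma}\label{toX}
For every bunch $\G$, $\X_\G$ is a uniserial tomonoid with the following properties.
\begin{enumerate}[(i)]
\item $x_1\cdots x_n\in D_l$ if and only if all $x_r\in D_l$ and $\sum_r\rho_l(x_r)\in P_l$. In that case this sum is $\rho_l(x_1\cdots x_n)$.
\item $S(y)=S_j$ for $y\in W_j$.
\item If $x_1,\dots,x_n\in D_j$ and $g=\sum_r\rho_j(x_r)\ne0$, then $x_1\cdots x_n\notin S_j$, and $x_1\cdots x_n>t$ if and only if $g>0$.
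\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The monoid.} The product is defined by (B3). For $n=2$, claim (i) follows from the definition and (B2). It extends to every bracketing of $n$ factors, since $P_l$ is closed under divisors in $U_l$. An element is determined by the least $l$ such that it lies in $D_l$, together with its image in $G_l$. Hence the product is associative. It is commutative with identity $t$, and (ii) is immediate.

\emph{Uniseriality.} First, a tie $x$ at $j$ divides the element $\rho_j(x)$ of $W_j$. If $0\in W_j$, this zero is a cofactor. Otherwise take a drop $h\in U_k$, and write $h=\sum_r\rho_k(s_r)$ with $s_r\in D_k$, using (B1) and (B2). By (i), $x\prod_r s_r$ is the element $\rho_j(x)$ of $W_j$.

Now let $x\in W_i$, $y\in W_j$, $i\le j$. By (B2), or after interchanging $x$ and $y$ if $i=j$, we have $\rho_j(x)\sq y$. So $y-\rho_j(x)$ lies in $P_j$ and equals $\rho_j(z)$ for some $z\in D_j$. Then $xz$ is either $y$ or a tie with image $y$. In both cases $x\mid y$.

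\emph{The order.} It suffices to exclude a cycle $x<y<z<x$. Let $m$ be the greatest of the layers involved. Send $w\in D_m$ to $(\rho_m(w),\eta)$ in the lexicographic product $G_m\times\Z$. Here $\eta=0$ for $w\notin W_m$, while for $w\in W_m$ we take $\eta=-1$ if $\eps_m=-$ and $\eta=1$ otherwise. Each inequality of the cycle yields a weak inequality between the images, and a strict one if it involves an element of $W_m$. This is impossible.

\emph{Monotonicity.} We show that $s>t$ implies $xs\ge x$. Let $xs\in W_j$. Then $xs=\rho_j(x)+\rho_j(s)$ and $\rho_j(s)\ge0$. If $\rho_j(s)>0$, or if $xs=x$, we are done. Otherwise $x$ is a tie at $j$ and $\rho_j(s)=0$. If $s\in W_j$, then $s>t$ says that $\eps_j=+$. If $s\notin W_j$, let $k$ be the greater of the layers of $x$ and $s$. Then $\rho_k(s)\ge0$ is a drop of $x$, so again $\eps_j=+$. Thus $xs>x$. Symmetrically, $s<t$ implies $xs\le x$.

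If now $x<y$, then either $y=xs$, where necessarily $s>t$, or $x=ys$, where necessarily $s<t$. In both cases $xz\le yz$.

\emph{Claim} (iii). Let $z=x_1\cdots x_n$ and, by symmetry, $g>0$. If $z\in D_j$ then $\rho_j(z)=g$, and the claim follows. Otherwise $z=\rho_l(g)\ge 0$ lies in $W_l$ for some $l>j$. If $z\ne0$ then $z>t$. If $z=0$ then $g$ is a drop of the tie $t$ at $l$, so $\eps_l=+$ and $z>t$.
\end{proof}

We now go in the opposite direction. Let $\X$ be a uniserial tomonoid and $S\in\kappa_\X$. By Lemma~\ref{stab}(ii)--(iv), Lemma~\ref{env} applies to $M=X/{\approx_S}$ and $P=D_S/{\approx_S}$. It gives a monoid $U_S$ with group of differences $G_S$. For $x\in D_S$ let $\rho_S(x)\in U_S$ be the class of $x$.

For $0\ne g\in U_S$ the class $\pi(g)$ is different from $S$. Call $g$ positive or negative according as $\pi(g)$ lies above or below $t$. By Lemmas~\ref{stab}(v) and~\ref{order}, this makes $(G_S,U_S)$ a valued $o$-group.

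For $S\subseteq T$ the assignment $\rho_S(x)\mapsto\rho_T(x)$ respects the defining relations of $U_S$. It therefore extends to a homomorphism $G_S\to G_T$ which maps $U_S$ into $U_T$. A product of elements of $D_S$ which lies above $t$ either belongs to $T$ or has its whole $\approx_T$-class above $t$, and likewise below $t$. So this homomorphism preserves the order.

Put $W_S=\rho_S(X_S)$, and identify $X_S$ with $W_S$ by Lemma~\ref{stab}(iii). The ties at $S$ are then the elements $x\notin X_S$ with $xs\in X_S$ for some $s\in S$. Let $\eps_S$ be $+$ or $-$ according as these $s$ lie above or below $t$; see Lemma~\ref{stab}(vi). Denote the resulting data by $\G_\X$.

\begin{lemma}\label{toG}
The following statements hold.
\begin{enumerate}
\item For every uniserial tomonoid $\X$, $\G_\X$ is a bunch and $\X_{\G_\X}\cong\X$.
\item For every bunch $\G$, $\G_{\X_\G}\cong\G$.
\end{enumerate}
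\end{lemma}

\begin{proof}
(1) By Lemmas~\ref{stab}(ii) and~\ref{env}(i), the set $P_S$ of Definition~\ref{bunch} is $\rho_S(D_S)$, and
\begin{equation}\label{star}
x_1\cdots x_n\in D_S\iff \text{all }x_r\in D_S\text{ and }\textstyle\sum_r\rho_S(x_r)\in P_S .
\end{equation}
Conditions (B1) and (B2) follow from Lemma~\ref{stab}(i),(ii). Condition (B5) holds because $\{x\in D_S:\rho_S(x)=0\}=S$.

For (B3), write $g=w+\sum_r\rho_S(x_r)$ with $w\in X_S$ and $x_r\in D_S$, and let $z=w\prod_rx_r\in X_T$. By \eqref{star}, $g$ lands in $T$, and $\rho_T(g)=z$. This also shows that the product of $\X$ is the one of Definition~\ref{construction}.

For (B4), let $x$ be a tie at $S$, and let $h=\sum_r\rho_R(s_r)$ be a drop of it. Put $s=\prod_rs_r$. Then $xs\in X_S$ by \eqref{star}, and $s\in S$ since $\rho_S(h)=0$. So $s$ lies on the side of $t$ indicated by $\eps_S$, and this is the sign of $h$ by the definition of the order of $G_R$. Next assume $0\notin W_S$, and choose $s\in S$ with $xs\in X_S$. Then $s\notin X_S$. For $R=S(x)\cup S(s)$, the element $\rho_R(s)$ is a drop of $x$ by \eqref{star}.

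To compare the orders, let $y\in X_S$ and $y=xs\ne x$. Then $x<y$ if and only if $s>t$. If $\rho_S(s)=y-\rho_S(x)$ is not $0$, this means $\rho_S(x)<y$. If it is $0$, then $x$ is a tie, and $s>t$ means $\eps_S=+$. This agrees with Definition~\ref{construction}.

(2) By Lemma~\ref{toX}(ii) and (B5), the layers of $\X_\G$ are the windows of $\G$, in the same order. For $x,y\in D_j$ we have $x\approx_{S_j}y$ if and only if $\rho_j(x)=\rho_j(y)$. Indeed, if $y=xq$, the latter equality says that $q\in S_j$. By Lemma~\ref{toX}(i) we obtain a homomorphism $U_{S_j}\to U_j$, which is onto by (B1).

Suppose that $a$ and $a+c$ have the same image. Then $c$ is a word in elements of $D_j$ whose images have sum $0$. By Lemma~\ref{toX}(i) the product of this word lies in $S_j$, so $c=0$. As $U_{S_j}$ is uniserial, the homomorphism is injective. It preserves the order by Lemma~\ref{toX}(iii). These isomorphisms commute with the transition maps on generators, and they preserve windows. They preserve signs, since the signs can be read off from the order of $\X_\G$.
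\end{proof}

\section{Residuated chains -- the shape of the layers}\label{sec:res}

In a general bunch the windows may be placed quite freely. Residuation removes most of this freedom. Call a layer $j$ \emph{plain} if $\rho_j(W_i)\subseteq K_j$ for all $i<j$, and a \emph{cap} otherwise. Call $j$ \emph{unital} if $0\in W_j$. By (B1) and (B2), a unital layer is plain and has $W_j=P_j$, and every other plain layer has $W_j=P_j\setminus K_j$.

\begin{lemma}\label{res}
Let $\X=\X_\G$.
\begin{enumerate}
\item $\X$ is residuated if and only if every nonempty set $\{z:xz=y\}$ has a greatest element, and every principal ideal $xX$ has a greatest element among those $\le t$.
\item Let $\X$ be residuated and let $j$ be a cap. Then $W_j$ is a single $\sq$-class. Moreover, $j$ has an immediate predecessor, and it has an immediate successor, which is unital with sign $+$.
\item Let $\X$ be residuated and $g\in U_i\setminus P_i$. Then $g$ lands in the immediate successor of $i$, or this successor is a cap and $g$ lands in the next layer. The landing layer is a cap, or it is unital and $g$ becomes a unit there.
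\end{enumerate}
\end{lemma}

\begin{proof}
(1) Necessity is clear. If $x\mid y$, then $\max\{z:xz=y\}$ is the residual of $x$ and $y$. Otherwise $x=yr$. Then $xz\le y$ is equivalent to $rz\le t$, because $rz>t$ and $xz\le y$ would give $xz=y$. The two conditions provide a greatest such $z$.

(2) Fix $y\in W_j$. Call $x$ \emph{active} if it lies in an earlier layer and $\rho_j(x)\notin K_j$. Active elements exist. We claim that for active $x$,
\begin{equation}\label{active}
\tau(xy)>\tau(y),\qquad xy\sim\tau(xy).
\end{equation}
Since $\rho_j(\tau(y))=0$, $x$ does not divide $\tau(y)$. So the idempotent $\tau(y)$ divides $x$, and $\tau(x)=\tau(y)$. Hence there is $s\in S_j\setminus S(x)$ with $s<t$.

Suppose $\tau(xy)=\tau(y)$, and let $z=y\to xy$. Then $z\ge x$ and $yz=xy$. If $z=xr\ne x$, then $t<r\le\tau(xy)=\tau(x)$, which gives $xr=x$, a contradiction. So $z\mid x$. If $z\mid s$, then $\rho_j(z)$ is a unit, so $xy=yz\in D_j$ and $\rho_j(x)=\rho_j(z)$, contrary to activity. Thus $z=sw$ for some $w$. Now $yw=ysw=xy$ gives $w\le z=sw\le w$. Therefore $s\in S(z)\subseteq S(x)$, again a contradiction.

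So $u=\tau(xy)>\tau(y)$. The idempotent $u$ cannot divide $y$, so $x\mid y\mid u$ and $xy\mid u^2=u$. Also $u\mid xy$. This proves \eqref{active}.

Fix an active $x$. Let $yq$ be a multiple of $y$ which is not in the $\sq$-class of $y$ in $W_j$. Then $q$ is not an element of $D_j$ with image in $K_j$. Hence that one of $x,q$ which divides the other is active; call it $\bar x$. By \eqref{active}, $\bar xy$ is equivalent to an idempotent. This idempotent is a multiple of $y$, hence of $x$, hence of $xy$. So $xy\mid\bar xy\mid yq$.

Since $xy$ lies in a layer $k>j$, it follows that $W_j$ is a single class and that $k$ is the immediate successor of $j$. The layer $k$ contains the idempotent $\tau(xy)>t$, so it is unital with sign $+$.

Finally, let $x\in W_i$ and suppose $i<l<j$. Then $l$ is a cap, because $\rho_l(x)$ is not a unit. So $\rho_j(x)$ passes through the unital successor of $l$ and is a unit, a contradiction.

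(3) By (B3), $g$ lands in some $j>i$. If $i<l\le j$ and $l$ is plain, then $\rho_l(g)\in K_l\subseteq P_l$ by (B1) and (B2). So $l=j$, and $j$ is unital. Thus every layer strictly between $i$ and $j$ is a cap whose immediate successor is $j$, and there is at most one such layer.
\end{proof}

\section{Involutive chains -- the core and the tail}\label{sec:inv}

Let $\G$ be a bunch and $f\in W_m$. We call $D_m$ the \emph{core}, and the layers after $m$ the \emph{tail}. If $m\neq0$, we call the elements of $W_m$ \emph{markers}, and for $g\in G_m$ we put
\[
C=\{c\in G_0:\rho_m(c)=0\},\qquad B(g)=\{x\in W_0:\rho_m(x)=g\}.
\]

\begin{definition}\label{symm}
The pair $(\G,f)$ is \emph{symmetric} if the following hold.
\begin{enumerate}[({I}1)]
\item $P_m=\{g\in G_m: 0\sq g\sq f\}$.
\item $W_j=G_j$ for all $j>m$, and the tail is partitioned into singles and pairs.
\begin{itemize}
\item A \emph{single} is a layer $i$ with $\eps_i=+$ such that $G_i$ has a least positive element $\delta_i$, and $\rho_k(\delta_i)=0$ for all $k>i$.
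\item A \emph{pair} consists of a layer $i$ with $\eps_i=+$ and its immediate successor $j$ with $\eps_j=-$, such that $G_i\to G_j$ is injective.
\end{itemize}
\item Either $m=0$, or $m$ is the immediate successor of $0$ and
\begin{enumerate}[(a)]
\item $W_m$ is a single $\sq$-class, $B(f)\ne\emptyset$, $\eps_m=-$, and $C\cap U_0=\{c\in C:c\le0\}$;
\item every nonempty $B(k)$ with $k\in K_m$ has a greatest element;
\item for some $F\in U_0$ with $\rho_m(F)=f$,
\[
W_0=\begin{cases}\{g:0\sq g\sqs F\}&\text{if $C$ is dense,}\\ \{g:0\sq g\sq F\}&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{lemma}\label{aux}
Let $x,z\in D_m$ and $g=\rho_m(x)+\rho_m(z)$.
\begin{enumerate}[(i)]
\item If $g\ne f$, then $xz\ne f$, and $xz<f$ if and only if $g<f$.
\end{enumerate}
Assume now that $m$ is the immediate successor of $0$ and that {\rm(I3a)} holds.
\begin{enumerate}[(i)]
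\setcounter{enumi}{1}
\item If $g=f$ then $xz\ge f$. Equality holds if and only if $x$ or $z$ is a marker, or $x+z\notin W_0$.
\item On each coset of $C$, the relation $\sq$ coincides with $\ge$. If $C$ is dense, then $-d\in W_0$ for all sufficiently small positive $d\in C$.
\item Let $C$ be dense and let {\rm(I3b)} hold. If $h\in U_0$ and $h\sqs-d$ for all positive $d\in C$, then $h\in K_0$. In particular, the greatest elements in {\rm(I3b)} belong to $K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $xz\in W_k$. If $k\le m$, or if $k>m$ and $\rho_k(g)\ne\rho_k(f)$, use the definition of the order. Otherwise $f$ is a tie at $k$ and $g-f$ is a drop of it, so (B4) applies.

(ii) This is Definition~\ref{construction} with $\eps_m=-$.

(iii) The first assertion restates the last part of (I3a). Let $C$ be dense and $0>c\in C$. By (B1), $c$ is a sum of $n\ge 1$ elements of $W_0$. By density it is also a sum of $n$ negative elements of $C$. One of the latter is $\sq$ one of the former, so it lies in $W_0$. Then so do all elements between it and $0$.

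(iv) Suppose $h\notin K_0$. For small $d>0$ both $h$ and $-h-d$ lie in $W_0$, so $k=-\rho_m(h)\in K_m$. For $d\le0$ we have $-h-d\notin U_0$. By density $B(k)$ has no greatest element, a contradiction. If $x$ is the greatest element of some $B(k)$, then $x+d\notin U_0$, that is, $x\sqs-d$, for all positive $d\in C$. So $x\in K_0$.
\end{proof}

\begin{lemma}\label{invol}
$(\X_\G,f)$ is an involutive FL$_e$-chain if and only if $(\G,f)$ is symmetric.
\end{lemma}

\begin{proof}
\emph{Necessity of} (I1). By \eqref{inv}, $\tau(f)=t$, and $\tau(x)=t$ implies $xx'=f$. Since $\tau$ is constant on layers and increases with the layer,
\[
D_m=\{x:\tau(x)=t\}=\{x:x\mid f\}.
\]

\emph{Necessity of} (I2). Let $u>t$ be an idempotent. Then $u\notin D_m$, so $f\mid u$, and $a=fu$ is invertible in the monoid $uX$ with identity $u$. For $z\in uX$, $z\le f$ is equivalent to $z\le u'$, and $z\ge f$ implies $z\ge a$. As $u'\in uX$ and $f\notin uX$, the element $u'$ is the lower cover of $a$ in $uX$. Hence $u'=ac$, where $c$ is the lower cover of $u$ in $uX$.

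For $y\in uX$ we get $y\to c=(ya)'$ and $y\to u=(yac)'$. If $yc\ne y$, then $y\to u>y\to c$, so $c<y(y\to u)\le u$, and therefore $y\sim u$. In particular, either $c\sim u$ or $c$ is idempotent. If $yc=y$ and $\tau(y)=u$, then $c\mid y\mid yy'=ac$, so $y\sim c$. Since $\tau(c)=\tau(u')=u$, the elements $y$ with $\tau(y)=u$ form the $\sim$-classes of $u$ and $c$.

If these classes differ, they have different stabilizers, as $c\in S(c)\setminus S(u)$. So each of them is a layer $j$ with $W_j=K_j$, and (B1) gives $W_j=G_j$. Let $u\in W_i$; then $\eps_i=+$. There are two cases.
\begin{itemize}
\item If $c$ is idempotent, its layer $j$ is the immediate successor of $i$. We have $c<t$, since $c<u$ and $c\notin S(u)$. So $\eps_j=-$. A positive element of the kernel of $G_i\to G_j$ would lie in $S(c)$ and above $u=\tau(c)$. Thus $i,j$ is a pair.
\item If $c\sim u$, then $\delta_i=-c$ is the upper cover of $u$ in $uX$. For $k>i$ the greatest element of $S_k$ lies in $uX$ and above $u$. Hence $\delta_i\in S_k$, and $i$ is a single.
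\end{itemize}

\emph{Necessity of} (I3). Let $m\ne0$ and $x\in D_m\setminus W_0$. Take any $s\in S(x)\setminus\{t\}$. Then $s<t$ and $ss'=f<s'$, so $s\notin S(s')$. Hence $x\nmid s'$, so $x=s'z$ for some $z$, and $x=sx=fz$. Thus $x\sim f$. Consequently $m$ is the immediate successor of $0$, and $W_m$ is a single class. The same computation shows that
\begin{equation}\label{sprime}
s'\in B(f)\quad\text{and}\quad s'>f\qquad\text{for all } s\in S_m\setminus\{t\}.
\end{equation}
So $B(f)\ne\emptyset$ and $\eps_m=-$. A nonzero $h\in C\cap U_0$ either lies in $W_0$, and thus in $S_m$, or is a drop of the tie $s'$. In both cases $h<0$. As $G_0=U_0\cup-U_0$, (a) follows.

For (b), note that $f-k$ is a marker. By Lemma~\ref{aux}(i),(ii), its complement is the greatest $z\in D_m$ with $\rho_m(z)\le k$. If $B(k)\ne\emptyset$, this is the greatest element of $B(k)$.

For (c), suppose first that $C$ is not dense. Then $t$ has a lower cover $c\in S_m$. It is the greatest negative element of $C$ if $C\cap W_0\ne\{0\}$, and the zero of $W_m$ otherwise. Put $F=c'$. This is the upper cover of $f$, and $F\in B(f)$ by \eqref{sprime}. For $x\in W_0$ let $z=(xc)'$. Since $xc<x$, we have $z>x'$ and so $xz>f$. Since $cxz\le f$, we have $xz\le F$. So $xz=F$, and $W_0$ consists of the divisors of $F$.

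Suppose now that $C$ is dense. Take a negative $s\in C\cap W_0$, and put $F=s+s'$. Then $\rho_m(F)=f$, and $F\notin W_0$ because $ss'=f$. For $d\in C$ with $0<d\le-s$ we have $s<s+d\in W_0$, so $(s+d)s'>f$. By Lemma~\ref{aux}(ii), $F+d\in W_0$. If $0\sq g\sqs F$ and $g\notin W_0$, then $F+d\sqs g$ for all these $d$. So the nonunit $F-g$ satisfies $F-g\sqs-d$ for all positive $d\in C$, against Lemma~\ref{aux}(iv). This proves (c).

\medskip
\emph{Sufficiency.} We define an involution $x\mapsto x'$ such that
\begin{equation}\label{dual}
xz\le f\iff z\le x'.
\end{equation}
If the greater of the layers of $x$ and $z$ is $l>m$, then $xz=\rho_l(x)+\rho_l(z)$. Therefore
\begin{equation}\label{tail}
xz\le f\iff \rho_l(z)<\rho_l(f)-\rho_l(x),\text{ or equality holds and }\eps_l=-.
\end{equation}
In each case below, $x'$ lies in the same part as $x$, namely the core, a single or a pair. Moreover, $\rho_l(x)+\rho_l(x')=\rho_l(f)$ for all layers $l$ after that part. For $z$ in such a layer, \eqref{tail} is just \eqref{dual}. So only the remaining $z$ have to be considered.

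\emph{Singles.} For $x\in W_i$ put $x'=\rho_i(f)-x-\delta_i$. For $z\in D_i$, both sides of \eqref{dual} say that $\rho_i(z)\le x'$.

\emph{Pairs.} For $x\in W_i\cup W_j$ let $g=\rho_j(f)-\rho_j(x)$. If $x\in W_j$ and $g$ has a preimage in $G_i$, let $x'$ be this preimage. Otherwise let $x'=g\in W_j$. This is an involution. Let $z\in D_j$. If $x\in W_j$, both sides of \eqref{dual} say that $\rho_j(z)\le g$. If $x\in W_i$, both sides say that $\rho_j(z)<g$ or $z=g\in W_j$.

\emph{The core for $m=0$.} Put $x'=f-x$, and use (I1) and Lemma~\ref{aux}(i).

\emph{The core for $m\ne0$.} For $g\in P_m$ let $\hat B(g)=\{z\in D_m:\rho_m(z)=g\}$. This nonempty chain is $B(g)$, with the marker $g$ added at the bottom if $g\in W_m$. Let $x\in\hat B(g)$; then $f-g\in P_m$ by (I1). By Lemma~\ref{aux}(i),(ii), it suffices to show that $\{z\in\hat B(f-g):xz=f\}$ has a greatest element $x'$, and that $x''=x$. If $x$ is a marker, then $f-g\in K_m$, and $x'=\max\hat B(f-g)$ exists by (b). For the rest we distinguish two cases.

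Let $C$ not be dense. The map $x\mapsto F-x$ reverses $B(g)$ onto $B(f-g)$. For $x\in B(g)$ and $z\in B(f-g)$, we have $x+z\notin W_0$ if and only if $z<F-x$. So $x'$ has to be the lower cover of $F-x$ in $\hat B(f-g)$.

If $x$ is not the greatest element of $B(g)$, then $C$ has a least positive element $\delta$. In this case $x'=F-x-\delta$, and $x''=x$. If $x=\max B(g)$, then $F-x=\min B(f-g)$, and we claim that $f-g$ is a marker. For $C\ne0$ apply (B3) to $F-x-\delta\notin W_0$. For $C=0$, (B5) forces $0\in W_m$, so $W_m=P_m$. Thus $x'$ is the marker $f-g$, and $x''=\max\hat B(g)=x$.

Finally, let $y$ be a marker. If $B(f-y)\ne\emptyset$, then $y''=y$ by the case just treated. Otherwise $B(y)$ is empty as well, and ${}'$ interchanges the markers $y$ and $f-y$.

Let $C$ be dense. Now $x+z\notin W_0$ if and only if $z\le F-x$. If $x\in W_0\setminus K_0$, then $F-x\in W_0\setminus K_0$. So $x'=F-x$ and $x''=x$. If $x\in K_0$, then no $z\in B(f-g)$ satisfies $z\le F-x$, and $x'$ is the marker $f-g$. Since $x=\max B(g)$, we get $x''=x$.

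Finally, let $y$ be a marker. If $B(f-y)\ne\emptyset$, then $y'\in K_0$ by Lemma~\ref{aux}(iv), so $y''=y$. If $B(f-y)=\emptyset$, it suffices to see that $B(y)=\emptyset$. A nonunit $w\in B(y)$ would give $F-w\in B(f-y)$. A unit $w\in B(y)$ would give $y\in K_m$, hence $f\in K_m$. Then $k=\max B(f)$ would be a unit by Lemma~\ref{aux}(iv), and $k-w\in B(f-y)$.
\end{proof}

\section{The representation theorem}\label{sec:main}

The constructions $\X\mapsto\G_\X$ and $\G\mapsto\X_\G$ respect isomorphisms. So Lemmas~\ref{toX}, \ref{toG}, \ref{res} and~\ref{invol} yield the following.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[label={\bf(\Alph*)}]
\item Every uniserial tomonoid $\X$ is isomorphic to $\X_\G$ for a bunch of valued layer groups $\G$, which is unique up to isomorphism, namely $\G=\G_\X$. Conversely, $\X_\G$ is a uniserial tomonoid for every bunch $\G$.
\item Uniserial commutative residuated chains correspond in this way to the bunches which satisfy the condition of Lemma~\ref{res}(1). In such a bunch each window is $P_j$, or $P_j\setminus K_j$, or the single $\sq$-class of a cap. A sum which leaves its window lands at most two layers later.
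\item The assignment $(\G,f)\mapsto(\X_\G,f)$ is a one-to-one correspondence, up to isomorphism, between symmetric pairs and uniserial involutive FL$_e$-chains.\qed
\end{enumerate}
\end{theorem}

\begin{example}\label{known}
We locate the classes mentioned in the introduction.
\begin{itemize}
\item A uniserial tomonoid with greatest element $t$ is the same as a naturally totally ordered commutative monoid, written with the order reversed. These correspond exactly to the bunches in which each $U_i$ is the negative cone of $G_i$ and all signs are $-$. Indeed, $W_i$ lies in the negative cone if and only if $U_i$ equals it.

The direct system can be far from trivial here. Let $H$ be the direct sum of copies of $\Z$ indexed by the positive reals, ordered lexicographically with smaller indices dominating. Let $H_r$ consist of the elements supported in $(1/r,\infty)$, and let $H_0=0$. In the negative cone of the lexicographic product $\mathbb R\times H$, identify $(-r,a)$ with $(-r,b)$ when $a-b\in H_r$. The quotient has one layer for each real $r\ge0$, and no idempotent except $t$.

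\item If such a monoid is residuated, it has no caps by Lemma~\ref{res}(2). Since all $K_j$ are trivial, so are all transition maps between distinct layers. A window which is not closed under addition is followed by an idempotent that receives its overflow. This is the ordinal sum decomposition of \cite{AM}.

\item If $W_i=G_i$ for all $i$, then (B1)--(B5) hold for every direct system and every choice of signs. These bunches give the tomonoids which are unions of groups. With trivial groups one obtains the idempotent ones.

\item A nontrivial MV-chain has two layers, with $G_m=0$. Condition (I3c) presents it as an interval of the negative cone of $G_0$, as in \cite{Chang}.

\item An odd chain has $m=0$ and $f=0$, hence $W_0=G_0$. The singles and the pairs of the tail are the layers of the types $\kappa_J$ and $\kappa_I$ of \cite{J}, a pair being the subgroup $H_u\le G_u$ there. An even chain with a non-idempotent falsum has $m=0$ and $W_0=G_0$, with $f$ the lower cover of $0$. An even chain with an idempotent falsum has $m\ne0$, $F=0$ and $C=0$.
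\end{itemize}
\end{example}

\begin{example}
Caps do occur. Let $G_0=\Z\times\Z$ be ordered lexicographically. Let
\[
U_0=\{(a,b): a>0,\text{ or }a=0\text{ and }b\le0\},\qquad W_0=\{g:0\sq g\sq(1,1)\}.
\]
Let $G_m=\Z$, $U_m=\mathbb N$, $W_m=\{1\}$, $\rho_m(a,b)=a$, $\eps_m=-$ and $f=1$. Let the tail be one pair of trivial groups. This is a symmetric pair in which $m$ is a cap. The resulting chain consists of the negative integers with zero, a reversed copy of them above, and two bounds.
\end{example}

\begin{example}\label{sturm}
Let $\alpha\in(0,1)$ be irrational. On the lexicographically ordered group $G_0=\Z\times\Z$ put $v(a,b)=-a\alpha-b$. Let
\[
U_0=\{g:v(g)\ge0\},\qquad F=(1,-2),\qquad W_0=\{g:0\le v(g)\le v(F)\}.
\]
Thus $W_0$ is the set of lattice points in a strip of irrational slope. Add one further layer with $G_m=U_m=W_m=\Z$, $\rho_m(a,b)=a$, $\eps_m=-$ and $f=1$. Here $C=0\times\Z$, and each $B(k)$ is finite and nonempty. Conditions (B1)--(B5) and (I1)--(I3) are immediate. So we obtain an involutive FL$_e$-chain $\X_\alpha$. It is not integral, odd or even, and it is not a union of groups.

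For $n\ge1$, the power $f^{n+1}$ is the marker $n+1$. Its complement is $\max B(-n)=(-n,\lfloor n\alpha\rfloor)$. Therefore $\X_\alpha$ satisfies the variable-free equation
\[
(f^2)'\cdot(f^{n+1})'=(f^{n+2})'
\]
if and only if $\lfloor n\alpha\rfloor=\lfloor(n+1)\alpha\rfloor$. These equations spell out the Sturmian word of slope $\alpha$, which determines $\alpha$. So the chains $\X_\alpha$ generate continuum many distinct varieties, which differ already in their variable-free equations.
\end{example}

\begin{remark}
The conditions in parts (A) and (C) of Theorem~\ref{main} are stated in terms of the groups. The residuation test in part (B) is stated in terms of the chain $\X_\G$. Outside the involutive case we have translated only its consequences, Lemma~\ref{res}(2),(3), into conditions on the groups. Note also that the only uniserial IMTL-chains are the MV-chains. The chains gained in part (C) are all non-integral.
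\end{remark}

\end{document}
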